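\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Level circles on Klein bottles and the $(1,2)$-knots\\
of Ram\'{\i}rez-Losada and Valdez-S\'anchez}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ram\'{\i}rez-Losada and Valdez-S\'anchez found a two-parameter family of
hyperbolic knots with crosscap number two and tunnel number one, and
determined which of them are $(1,1)$-knots. We give a short proof of their
theorem. It replaces the classification of crosscap number two
$(1,1)$-knots by a count of saddles on a Klein bottle in general position.
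\end{abstract}

\section{Introduction}

Throughout, $K$ is a knot in $S^3$, $X_K$ is its exterior, and $K(r)$ is the
result of surgery on $K$ with slope $r$. A once-punctured Klein bottle
$P\subset S^3$ with $\partial P=K$ is called a \emph{Seifert Klein bottle}.
Its \emph{boundary slope} is the framing it induces on $K$, and it is
\emph{unknotted} when its exterior is a handlebody. A knot that bounds such
a surface has \emph{crosscap number two} provided no M\"obius band embeds
properly in $X_K$. A nontrivial knot has \emph{tunnel number one} when
drilling out a single arc turns $X_K$ into a handlebody. A
\emph{$(1,n)$-knot} meets each solid torus of some genus one Heegaard
splitting in a trivial system of $n$ arcs. We write $T(i,j)$ for a torus
knot, and $S^2(i,j,k)$ for a Seifert fibered space with base $S^2$ and
exceptional fibers of orders $i,j,k$.

The $(1,1)$-knots form a proper subclass of the knots of tunnel number at
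most one, as examples of Morimoto, Sakuma and Yokota \cite{MSY} and of
Eudave-Mu\~noz \cite{E} show. Scharlemann \cite{Sc} proved that the two
classes agree among knots bounding a once-punctured torus.
Ram\'{\i}rez-Losada and Valdez-S\'anchez \cite{RV2} proved that they differ
among hyperbolic knots bounding a once-punctured Klein bottle.

Their examples $K(p,q)$, for $p,q\in\mZ$, are defined in \cite{RV2} by
twisting a curve drawn on a genus two surface. We describe $K(p,q)$ instead
as the closure of the $6$-braid
\begin{equation}\label{braid}
\sigma_4^{-1}\cdot\sigma_5^{-1}\sigma_3^{2q-1}\cdot
\sigma_2\sigma_1\sigma_3\sigma_2\cdot\Delta^{-2p},
\end{equation}
where $\Delta^2$ is the positive full twist. Remark~\ref{same} checks that
the two descriptions agree. The theorem of \cite{RV2} is the following.

\begin{thm}\label{main}
Every $K(p,q)$ is a $(1,2)$-knot. We have $K(-1,1)=T(5,8)$ and
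$K(0,q)=T(2,2q+1)$, the latter being trivial exactly when $q=-1,0$. For
every other pair $(p,q)$:
\begin{enumerate}
\item[(a)] $K(p,q)$ is hyperbolic, has tunnel number one, and is not
$2$-bridge;
\item[(b)] it has an unknotted Seifert Klein bottle with boundary slope
$r=4q-36p$;
\item[(c)] it is a $(1,1)$-knot if and only if $q\in\{1,2\}$, or $p=1$, or
$(p,q)=(-1,0)$;
\item[(d)] $K(p,q)(r)$ is $S^2(2,2,3)$ for $(p,q)=(-1,2)$, is $S^2(2,2,7)$
for $(p,q)=(-2,1)$, is $S^2(2,2,|6p-1|)$ for $q=0$, and is otherwise
irreducible and toroidal.
\end{enumerate}
Hence infinitely many hyperbolic $(1,2)$-knots of crosscap number two and
tunnel number one are not $(1,1)$-knots.
\end{thm}

\begin{proof}
Combine Lemmas~\ref{words}, \ref{surgery}, \ref{types} and \ref{bridge}.
For the last sentence, a hyperbolic knot has only finitely many
nonhyperbolic surgeries \cite{T}, so by (d) the knots $K(p,0)$ with $p\ge2$
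fall into infinitely many types.
\end{proof}

The statement in \cite{RV2} has $T(2,2q-1)$ for $K(0,q)$, and accordingly
lists $(0,1)$ in place of $(0,-1)$ as a trivial case. This is a slip of
index: the same statement gives $q\ne-1,0$ as the range of the torus knots,
and the words recorded in that paper force $2q+1$ (Remark~\ref{same}).

The hard part of the theorem is (c). Its original proof starts from the
classification of crosscap number two $(1,1)$-knots \cite{RV1}, obtained by
putting an essential Klein bottle in a Morse position of least complexity.
The resulting normal form is translated into commutator identities, and
these are tested against a table of all primitive elements and powers in
four families of words. We need no normal form. For a $(1,1)$-knot,
\emph{any} Seifert Klein bottle in general position has either its meridian
or two disjoint one-sided circles on level tori. Surgery on a knotted level
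circle creates a lens space summand, and in the second case this makes an
explicit word a proper power. Inspection of the word rules that out.

Several ingredients are borrowed. The level M\"obius band at a nonorientable
saddle appears in \cite{RV1}, as do the $(1,1)$ position we use for $q=1,2$
and the appeal to \cite{HT} for $2$-bridge knots. Our count of saddles is
the usual one for Reeb graphs of surfaces (see for instance \cite{Mi}).
Twisted lifts and their words, the tunnel, the argument excluding essential
tori, and the computation of $K(r)$ come from \cite{RV2}. We prove what we
need of all these, and assume no result of \cite{RV1} or \cite{RV2}.

Section~\ref{prelim} fixes notation and recalls two classical facts.
Section~\ref{general} treats knots that bound a Seifert Klein bottle, and
Section~\ref{family} specializes to the braids (\ref{braid}).

\section{Preliminaries}\label{prelim}

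\subsection{Circles in a once-punctured Klein bottle}\label{circles}

Write $P$ as two M\"obius bands $B_a,B_b$ joined by a band $R$, and choose a
base point $*$ on $K\cap R$. The cores of $B_a,B_b$ give generators $a,b$ of
$\pi_1(P,*)$ with $K=a^2b^2$. We use the standard list of circles in $P$
(cf.\ \cite[Lemma 3.1]{V}). Up to isotopy, the \emph{meridian} $m=ab$ is the
only two-sided nonseparating circle. The $n$th power of the Dehn twist along
$m$ carries $a,b$ to
\[
a_n=a(ab)^n,\qquad b_n=(ab)^{-n}b .
\]
Every one-sided circle, or \emph{center}, is isotopic to one of the circles
$c_n$ represented by $a_n$. The loop $b_n$ represents $c_{n-1}$, and the
pairs of disjoint centers are the pairs $\{c_n,c_{n-1}\}$. A nontrivial
separating circle is either parallel to $K$ or a \emph{longitude}, the
boundary of a neighborhood of a center. Every longitude meets $m$.

\subsection{Lifts}\label{lifts}

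Thicken $P$ to a genus two handlebody $H$, an $I$-bundle over $P$ whose
fibers over $K$ are shrunk to points, so that $K\subset\partial H$. Let $H'$
be the closure of $S^3\setminus H$. For a circle $\gamma\subset\partial H$,
let $H'[\gamma]$ be $H'$ with a $2$-handle attached along $\gamma$.

Label the two faces of $P$ at $*$ by $+$ and $-$. A loop $w$ in $P$ based at
$*$ lifts to two loops $w^+,w^-$ in $\partial H$, according to the face on
which it starts. A one-sided loop returns on the opposite face, so
\begin{equation}\label{rule}
(vw)^\pm=v^\pm w^\pm\ \text{ if $v$ is two-sided},\qquad
(vw)^\pm=v^\pm w^\mp\ \text{ if $v$ is one-sided}.
\end{equation}
The meridian has lifts $m^+$ and $m^-$. Both lifts of the longitude around
$c_n$ are parallel to $\ell_n=a_n^+a_n^-$, the boundary of the M\"obius band
formed by the fibers over $c_n$.

The fibers over an arc from $*$ separating $c_n$ from $c_{n-1}$ cut $H$ into
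solid tori $W,W'$ with cores $c_n,c_{n-1}$. On $\partial W$, the loop
$a_n^+(a_n^-)^{-1}$ is a meridian, since it bounds the disk of fibers over
the arc $a_n$, while $a_n^+a_n^-$ has the slope of $P$. So the
\emph{twisted lifts} $a_n^\pm$ give the two framings of $c_n$ that differ
from $P$ by half a twist. Consequently:
\begin{enumerate}
\item[(L1)] $H'[a_n^+(a_n^-)^{-1}]$ is the exterior of $c_{n-1}$ in $S^3$;
\item[(L2)] $H'[a_n^+]$ and $H'[a_n^-]$ are the exteriors of $c_{n-1}$ after
surgery on $c_n$ with these two framings.
\end{enumerate}
The same holds for $b_n^\pm$, with the two centers exchanged.

\subsection{Primitive elements and powers}

Let $F$ be free on $x,y$. We write $\bar w=w^{-1}$, and $\sim$ for
conjugacy. An element is \emph{primitive} if it belongs to a basis. By a
\emph{power} we always mean $z^k$ with $z$ primitive and $k\ge2$. The
\emph{syllables} of a word are the maximal blocks $x^i$, $y^j$ of its cyclic
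reduction, read cyclically.

\begin{lem}[\cite{CMZ}]\label{cmz}
Suppose that a primitive element, or a power, has syllables in both letters.
Then the exponents of one letter are all $1$ or all $-1$, and any two
exponents of the other letter differ by at most one.\qed
\end{lem}

This is stated in \cite{CMZ} for primitive elements; a power only repeats
the syllables. In particular a \emph{mixed} word, one whose cyclic reduction
contains both $y$ and $\bar y$, is neither primitive nor a power. Note also
that if $z^k$ has syllables in both letters, then $k$ divides both exponent
sums and the number of occurrences of each syllable.

\begin{lem}\label{handle}
Let $\gamma$ be a nonseparating circle on the boundary of a genus two
handlebody $J$.
\begin{enumerate}
\item[(a)] If $\gamma=z^k$ in $\pi_1J$, with $z$ primitive and $k\ge1$, then
$J$ is a boundary sum of two solid tori, and $\gamma$ lies on one of them
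and winds $k$ times around it.
\item[(b)] If $\gamma$ is nontrivial in $\pi_1J$ and not of this form, then
$J[\gamma]$ is irreducible with incompressible boundary.
\item[(c)] If $J[\gamma]$ is a solid torus then $\gamma$ is primitive. If it
contains a punctured lens space of order at least two then $\gamma$ is a
power.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be nontrivial in $\pi_1J$. If it misses a nonseparating disk
$D$, it is essential on the boundary of the solid torus obtained by cutting
along $D$, so the two copies of $D$ can be banded together away from
$\gamma$. Thus if $\gamma$ misses any essential disk, it misses a separating
one and has the position described in (a). If it misses none, the handle
addition theorem \cite{J,CG} says that $J[\gamma]$ is irreducible with
incompressible boundary. Then $\pi_1J[\gamma]$ contains $\mZ^2$, so it is
not $\mZ*\mZ/k$. This proves (a) and (b), and (c) follows from them.
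\end{proof}

\section{Knots bounding a Klein bottle}\label{general}

In this section $P$ is a Seifert Klein bottle for a knot $K$. When $P$ is
unknotted, the terms primitive and power refer to $\pi_1H'$.

\subsection{An obstruction to $(1,1)$ decompositions}

\begin{lem}\label{level}
If $K$ is a $(1,1)$-knot, then one of the following holds.
\begin{enumerate}
\item[(i)] The meridian $m$ lies on a Heegaard torus that induces the same
framing on it as $P$.
\item[(ii)] Two disjoint centers lie on two disjoint Heegaard tori, and
along each center the torus differs from $P$ by half a twist.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $f\colon S^3\to[0,1]$ whose levels are parallel Heegaard tori,
degenerating to core circles at $0$ and $1$, such that $f|K$ has just two
critical points. Put $P$ in general position: it is transverse to the cores,
elsewhere $f|P$ is a Morse function with no critical point on $K$, and the
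critical points of $f|P$ and $f|K$ off the cores lie at distinct levels.

A circle in a regular level of $P$ is two-sided. If it does not separate
$P$, it is the meridian and (i) holds. So assume that all such circles
separate. A regular level is zero in $H_1(P,K;\mZ/2)$ and contains at most
one arc, so this arc separates as well.

Cut $P$ along one regular level between each two consecutive critical
values. All the cuts separate, so the closed Klein bottle is the connected
sum of the pieces with their boundaries capped off. A piece without a saddle
is planar. A piece with a saddle is a disk about the saddle with at most two
bands attached, each following a level loop that joins two of the four
prongs. The sectors between the prongs lie alternately above and below the
saddle. Hence a band joining adjacent prongs is untwisted, and a band
joining opposite prongs is twisted. So the piece is planar unless some loop
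joins opposite prongs. In that case it is a M\"obius band, or a
once-punctured M\"obius band if the other two prongs are also joined. Either
way it contributes exactly one crosscap.

There are therefore two such pieces, and they contain centers lying on
distinct level tori. Along each center, $P$ and the torus define two normal
line fields that agree only at the saddle. Their relative rotation is thus
$0$ or $\pm\pi$, and it is not $0$ because the center is one-sided in $P$.
This gives (ii).
\end{proof}

\begin{cor}\label{obstruction}
Suppose that $P$ is unknotted and that Lemma~\ref{level}(ii) holds for the
pair $\{c_n,c_{n-1}\}$. If $c_n$ is knotted then $a_n^+$ or $a_n^-$ is a
power. If $c_{n-1}$ is knotted then $b_n^+$ or $b_n^-$ is a power.
\end{cor}

\begin{proof}
The torus containing $c_n$ bounds a solid torus $V$ that misses $c_{n-1}$.
If $c_n$ is knotted, it winds at least twice around $V$. Surgery on $c_n$
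with the framing of the torus attaches a $2$-handle to $V$, and so creates a
punctured lens space disjoint from $c_{n-1}$. Now apply (L2) and
Lemma~\ref{handle}(c). The second claim is symmetric.
\end{proof}

\subsection{A tunnel}

The first half of the next lemma is the criterion of
\cite[Section 3.3]{RV2}. The second is an instance of the known fact that a
tunnel with a primitive meridian disk yields a $(1,1)$ decomposition.

\begin{lem}\label{tunnel}
If $P$ is unknotted and $\ell_n$ is primitive, then $K$ has tunnel number at
most one. If moreover $c_{n-1}$ is unknotted, then $K$ is a $(1,1)$-knot.
\end{lem}

\begin{proof}
Let $N\subset H$ be the solid torus of fibers over a M\"obius neighborhood
$B$ of $c_n$. It meets $H'$ in an annulus with core $\ell_n$, so $J=H'\cup N$
is a genus two handlebody by Lemma~\ref{handle}(a). Let $D$ be the disk of
fibers over an arc from $K$ to $\partial B$ that misses $c_{n-1}$. The
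exterior $J'$ of $J$ consists of a tubular neighborhood $W'$ of $c_{n-1}$
and a $1$-handle $D\times I$. Since $K\subset\partial J'$ meets $D$ once, it
is isotopic to a core of a handle of $J'$. This proves the first claim.

If $c_{n-1}$ is unknotted, its exterior $J[\partial D]$ is a solid torus, so
$\partial D$ meets some disk of $J$ exactly once by Lemma~\ref{handle}. Push
$K$ slightly into $J'$. It becomes the union of a boundary parallel arc in
$W'$ and the cocore of the $2$-handle of $J[\partial D]$, and the disk just
found shows that this cocore is boundary parallel too.
\end{proof}

\subsection{Hyperbolicity}

\begin{lem}\label{hyp}
Suppose that $P$ is unknotted, $m$ is knotted, and $K$ is neither trivial
nor a torus knot. Suppose also that, for all $n$,
\begin{enumerate}
\item[(i)] none of $K$, $m^+$, $\ell_n$ is a power;
\item[(ii)] no two of $K,m^+,m^-$, and no two of $K,\ell_n,\ell_{n-1}$, are
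equal up to sign in $H_1(H')$.
\end{enumerate}
Then $K$ is hyperbolic, has crosscap number two, and is not $2$-bridge.
\end{lem}

\begin{proof}
The surface $P$ has no compressing disk: $K$ and $m$ are knotted, and
compressing a longitude would give a projective plane in $S^3$.

Suppose that $Q\subset X_K$ is an essential torus, isotoped to meet $P$
minimally. The intersection is nonempty because $H'$ is a handlebody, and
its circles are nontrivial in both surfaces. Taking $H$ thin, $Q\cap H$
consists of annuli of fibers and $Q\cap H'$ of incompressible annuli. Choose
a component $A$ of $Q\cap H'$, with a copy of $m^+$ in its boundary if
$Q\cap P$ contains a meridian. By (ii), $\partial A$ consists of two copies
of one circle $\gamma$ listed in (i). They cobound an annulus
$A'\subset\partial H$. The region of $H'$ bounded by $A\cup A'$ is
irreducible and its group injects into $\pi_1H'$, so it is a solid torus. By
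(i) and Lemma~\ref{handle}(c), $\gamma$ winds once around it. Thus $A$ is
parallel to $A'$.

Any other annulus of $Q$ in that region is parallel into $A'$, so we may
assume there is none. Then $A'$ lies over a single component of
$P\setminus Q$. If this component is a collar of $K$, then $Q$ is
peripheral. If it is a M\"obius band, then $Q$ bounds a solid torus missing
$K$. Otherwise it is an annulus, and pushing $A$ across it reduces
$Q\cap P$. Each case is a contradiction, so $K$ is hyperbolic by Thurston's
theorem \cite{T}.

In particular $X_K$ contains no properly embedded M\"obius band. A boundary
compression of $P$ would produce one, so $P$ is boundary incompressible. By
\cite[Theorem 1]{HT}, an incompressible and boundary incompressible spanning
surface of a $2$-bridge knot is a plumbing of a row of unknotted twisted
bands. For $P$ there would be two bands, an annulus and a M\"obius band. The
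core of the annulus would be $m$, which is knotted.
\end{proof}

\section{The knots $K(p,q)$}\label{family}

Draw the braid (\ref{braid}) downward, with the right strand passing over
the left in each $\sigma_i$. The pairs of strands $(1,2)$, $(3,4)$, $(5,6)$
bound three ribbons, numbered $1,2,3$. The factor
$\sigma_5^{-1}\sigma_3^{2q-1}$ twists ribbons $3$ and $2$, the next factor
crosses ribbon $2$ over ribbon $1$, and $\Delta^{-2p}$ rotates all three
together. In the closure, ribbon $3$ forms a M\"obius band $B_a$ and ribbons
$1,2$ form a M\"obius band $B_b$. The crossing $\sigma_4^{-1}$ is a
half-twisted band $R$ joining ribbons $2$ and $3$. Thus $K=K(p,q)$ bounds
the Seifert Klein bottle $P=B_a\cup R\cup B_b$.

Place $*$ on the overpass of $\sigma_4^{-1}$ and orient $a,b$ along the
braid, so that $K=a^2b^2$. Join $*$ straight to the viewer's eye. A
\emph{positive turn} about a ribbon is a loop from the eye passing behind it
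from left to right. Let $y_1,y_2,y_3$ be the positive turns about the three
ribbons just below $R$, and set
\[
x=(y_1y_2y_3)^{-1},\qquad y=y_2,\qquad g=x^pyx^p,\qquad h=yx^py .
\]

\begin{lem}\label{words}
The surface $P$ is unknotted, $\pi_1H'$ is free on $x,y$, and
\[
a^+=x^p,\qquad a^-=xh,\qquad b^+=y^qg,\qquad b^-=\bar g\,\bar y\,g\,y^qg .
\]
The framings induced by $P$ on $K$ and on $m$ are $r=4q-36p$ and $q-9p$.
\end{lem}

\begin{proof}
At first ignore the twisting of the individual ribbons, which does not
affect $H'$. A path running in front of a ribbon reads $x^p$ on passing
through $\Delta^{-2p}$, and reads $y$ on passing under the crossing. So the
front paths from $R$ around $B_a$ and $B_b$ read $x^p$ and $g$. Sliding
$y_2$ along $B_b$, halfway and then all the way around, gives
\[
y_1=x^{-p}yx^p,\qquad y'=\bar g\,y\,g,
\]
where $y'$ is the positive turn about ribbon $2$ just above $R$. The
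Wirtinger presentation for the spine of $P$ reduces to the generators
$y_1,y_2,y_3$ and the first of these relations, the relation at $R$ being
redundant. Hence $\pi_1H'$ is free on $x,y$, with
$\bar y_3=xy_1y=x^{1-p}h$. As $H'$ is irreducible, it is a handlebody
\cite[Theorem 5.2]{He}.

Now restore the twists. They can be slid to either end of the trip around
their band, and a face makes half a positive turn at each positive half
twist. At $*$ the band $R$ is seen edge-on; label its lower face $+$. This
face continues onto the front of ribbon $2$ and, through the gap between the
ribbons below $R$, onto the back of ribbon $3$. The face $-$ continues onto
the front of ribbon $3$ and, through the gap above $R$, onto the back of
ribbon $2$. So each lift differs from a front path by the twists of its band
and one half turn through a gap:
\begin{itemize}
\item $a^+$ begins with half a positive turn below $R$, which the twist
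undoes, so $a^+=x^p$.
\item $a^-$ ends with the twist and half a negative turn below $R$, so
$a^-=x^p\bar y_3$.
\item $b^+$ ends with the twists and half a positive turn above $R$, so
$b^+=g(y')^q$.
\item $b^-$ begins with half a negative turn above $R$, that is, $(y')^{-1}$
followed by half a positive turn. The twists complete the latter to $y^q$,
so $b^-=(y')^{-1}y^qg$.
\end{itemize}
These are the four stated words. Put $Z=gy^qg$ and $Y=gy^{q+1}g$. From
(\ref{rule}) and the identities $x^ph=gy$, $hx^p=yg$ we obtain
\begin{gather}
m^+=a^+b^-=\bar hZ,\qquad m^-=a^-b^+=x^{1-p}Y,\qquad
K=a^-m^+b^+=xZy^qg,\label{mK}\\
a_n^+=x^p(x^{1-p}Y)^n,\qquad a_n^-=xh(\bar hZ)^n.\label{an}
\end{gather}
The exponent sums in $(x,y)$ are
\begin{equation}\label{sums}
\begin{gathered}
{}[m^+]=(3p,q),\qquad [m^-]=(3p+1,q+3),\\
[K]=(6p+1,2q+3),\qquad [\ell_n]=(2p+1,2)+n[K].
\end{gathered}
\end{equation}
The loops $x,y$ have linking numbers $-6,2$ with $K$ and $-3,1$ with $m$. So
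the framings are $-6(6p+1)+2(2q+3)=4q-36p$ and $-9p+q$.
\end{proof}

The following remark serves only to match our knots with the drawings in
\cite{RV2}.

\begin{rem}\label{same}
Those drawings are transcribed in \cite[Section 4]{RV2} as a list of words,
up to conjugation and inversion. The circles called there
$c_0'(n)$, $c_0''(n)$, $c_1''(0)$, $c_1'(0)$, $\ell_0'(n)$, $m_0$, $m_1$ are
our $a_n^+$, $a_n^-$, $b^+$, $b^-$, $\ell_n$, $m^+$, $m^-$, and the words
agree with ours.

For $p\ne0$ these words determine $(S^3,P)$. Indeed, embed $F$ in
$SL_2(\mC)$ as a Schottky group. The traces of $a^+$, $a^-$, $\ell_0$ fix the
irreducible pair $(a^+,a^-)$ up to conjugation. Let
$\delta=(a^-a^+)^{-1}a^+a^-$. The relation $K^+=K^-$ gives
$\delta b^+\sim b^+$. So the words for $b^+,m^-,a_1^+$ determine $\tr(Xb^+)$
for $X=1$, $a^-$, $a^+a^-$, $\delta$. These four matrices are linearly
independent, as one sees by multiplying on the right by $(a^-)^{-1}$ and
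diagonalizing $a^+$. Hence $b^+$ is determined, and symmetrically so is
$b^-$. This fixes the kernel of $\pi_1\partial H\to\pi_1H'$, and by Dehn's
lemma the gluing of $H'$ to $H$. As in \cite{RV2}, we orient $S^3$ so that
$q$ counts positive twists.

For $p=0$ only the knot type matters, and the words again force it. Here
$a^+$ bounds a disk in $H'$, so $K$ is isotopic to $\partial B_b$. By (L1)
the core of $B_b$ has group $\langle y\rangle$, in which $\ell_{-1}$ is
$y^{-2q-1}$. So $B_b$ is an unknotted band with $|2q+1|$ half twists.
\end{rem}

When $p\ne0$, the words displayed in the next two proofs are easy to reduce
cyclically. One collects adjacent powers of the same letter and drops zero
exponents. The neighbors of a dropped term always have the same sign, so
nothing further cancels.

\begin{lem}\label{knotted}
Let $p\ne0$.
\begin{enumerate}
\item[(a)] The meridian $m$ is knotted, and Lemma~\ref{level}(i) fails
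unless $(p,q)=(-1,1)$ or $(1,-1)$.
\item[(b)] The center $c_0$ is unknotted, $c_{-1}=T(2,1-2p)$, and all other
centers are knotted.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The knot $m$ is the closure of the $3$-braid
$\sigma_2^{-1}\sigma_1\Delta^{-2p}$, and changing the sign of $p$ gives its
mirror image. For $p=-s<0$ this braid equals
$\sigma_1^2\sigma_2\sigma_1^3\Delta^{2s-2}$. So for $p=\mp1$ we have
$m=T(2,\pm5)$, whose torus framing $\pm10$ equals $q-9p$ only if $q=\pm1$.
For $s\ge2$ the braid is positive, has $6s$ crossings, and contains a full
twist. Its closure therefore has genus $3s-1$ \cite{St} and braid index $3$
\cite{FW}. A torus knot with these invariants would be $T(3,3s)$, which is
not a knot.

(b) The first two claims are visible in the braid. By (L1), if $c_{n-1}$ is
unknotted then $e_n=a_n^+(a_n^-)^{-1}$ is primitive. But for $k\ge1$,
(\ref{an}) gives
\begin{align*}
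e_{k+1}&\sim(\bar gyg)\,(x^{1-p}Y)^{k-1}x^{1-p}\,(gy\bar g)\,
h(\bar Zh)^{k-1},\\
e_{-k}&\sim(\bar hZ)^k\,\bar h\,x^{p-1}(\bar Yx^{p-1})^k,
\end{align*}
and both words are mixed.
\end{proof}

\begin{lem}\label{powers}
Let $p\ne0$.
\begin{enumerate}
\item[(a)] The word $K$ is primitive if $q=0$ or $(p,q)=(-1,2),(-2,1)$. It
is the fifth power of a primitive element if $(p,q)=(-1,1)$. Otherwise it is
neither primitive nor a power.
\item[(b)] Neither $m^+$ nor any $\ell_n$ is a power. The word $\ell_0$ is
primitive, and so is $\ell_1$ when $(p,q)=(-1,0)$.
\item[(c)] If $p\ne1$, $q\ne1,2$ and $(p,q)\ne(-1,0)$, then none of the
words $b^\pm$ and $a_n^\pm$, $n\ne0$, is a power.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=\bar xy$, and let $k\ge1$.

(a) We have $K\sim x^{2p+1}y\,x^py^qx^py\,x^py^qx^py$. By Lemma~\ref{cmz},
this can be primitive or a power only if $q=0$, or $q=1$ and
$p\in\{-1,-2\}$, or $(p,q)=(-1,2)$. In these three cases it equals
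$x(x^{2p}y)^3$, $x^{p+1}(x^py)^5$ and $(v^2y)^2v$.

(b) The word $m^+$ is mixed, and $\ell_0=x(x^py)^2$ is primitive. Next,
\[
\ell_k=xY(x^{1-p}Y)^{k-1}\,xZ(\bar hZ)^{k-1},\qquad
\ell_{-k}^{-1}\sim Z(\bar hZ)^{k-1}(y^qgxh)^{k-1}y^{q-1}.
\]
For $k\ge2$ these are mixed. For $k=1$, the exponents of $y$ in each word
are $1$ apart from two consecutive integers. One of those two, say $j$, is
not $1$. Then the syllable $y^j$, or $x^{2p}$ if $j=0$, occurs exactly once.
For $(p,q)=(-1,0)$ we get $\ell_1\sim\bar xv^5$, which is primitive.

(c) The words $b^+=y^qg$ and $b^-\sim y^{q-1}g$ contain the syllable $y$
exactly once. The words $a_{k+1}^-=xZ(\bar hZ)^k$ and
$(a_{-k}^-)^{-1}=(\bar hZ)^k\bar h\bar x$ are mixed. The word
$(a_{-k}^+)^{-1}=(x^{1-p}Y)^kx^{-p}$ contains the syllable $x$ exactly once,
its other exponents of $x$ being among $p$, $p+1$, $2p$. This leaves
\[
a_k^+=xY(x^{1-p}Y)^{k-1}\qquad\text{and}\qquad a_1^-=xZ .
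\]
If $p\ne-1$, each contains the syllable $x^{2p+1}$ exactly once. If $p=-1$,
then $q\ne0,1$, so each contains the syllable $y$ exactly twice, while its
exponent sum in $x$ is odd.
\end{proof}

\begin{lem}\label{surgery}
If $p\ne0$ and $(p,q)\ne(-1,1)$, then $K(r)$ is as stated in
Theorem~\ref{main}(d), and $K$ is neither trivial nor a torus knot.
\end{lem}

\begin{proof}
We have $K(r)=H[K]\cup H'[K]$. The first piece is the twisted $I$-bundle
over the Klein bottle. It is Seifert fibered over a disk with two
exceptional fibers of order $2$, and $\ell_0$ is a regular fiber. If the
word $K$ is not primitive, both pieces are irreducible with incompressible
boundary, by Lemmas~\ref{powers}(a) and \ref{handle}(b). Then $K(r)$ is
irreducible and contains a separating incompressible torus. If $K$ is
primitive, $H'[K]$ is a solid torus, around which $\ell_0$ winds
\[
d=|2(6p+1)-(2p+1)(2q+3)|
\]
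times by (\ref{sums}). So $K(r)=S^2(2,2,d)$. For $(p,q)=(p,0)$, $(-1,2)$,
$(-2,1)$, the pair $(d,|r|)$ is $(|6p-1|,36|p|)$, $(3,44)$, $(7,76)$.

By \cite{Mo}, $r$-surgery on a possibly trivial torus knot $T(i,j)$ gives a
lens space (including $S^3$ and $S^1\times S^2$), a sum of two lens spaces,
or $S^2(|i|,|j|,|r-ij|)$. None of these contains a separating incompressible
torus. If one of them is $S^2(2,2,d)$, comparing fundamental groups modulo
their centers shows that $|i|,|j|,|r-ij|$ are $2,2,d$ in some order. As
$i,j$ are coprime, this gives $|r|\le2d+2$, which fails in all three cases.
\end{proof}

\begin{lem}\label{types}
We have $K(0,q)=T(2,2q+1)$ and $K(-1,1)=T(5,8)$. Every other $K(p,q)$ is
hyperbolic, has crosscap number two and tunnel number one, and is not
$2$-bridge.
\end{lem}

\begin{proof}
For $p=0$, two destabilizations remove $\sigma_5^{-1}$ and $\sigma_4^{-1}$
and leave $\partial B_b$. This band has $2q-1$ half twists and an unknotted
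core of writhe one, so its boundary is $T(2,2q+1)$.

By Lemmas~\ref{powers}(a) and \ref{handle}(a), $K(-1,1)$ lies on the
boundary of a solid torus, with winding number $5$ and framing $r=40$. So it
is the $(5,8)$-cable of the core. A $5$-strand cable of a nontrivial knot
has bridge number at least $10$ \cite{Sch}, whereas $K$ is a closed
$6$-braid. Hence $K(-1,1)=T(5,8)$.

In the remaining cases Lemma~\ref{hyp} applies, by
Lemmas~\ref{knotted}(a), \ref{powers}(b) and \ref{surgery}. Its condition
(ii) follows from (\ref{sums}): the numbers $|3p|$, $|3p+1|$, $|6p+1|$ are
distinct, and $[K]$, $[\ell_n]$, $[\ell_{n-1}]$ are distinct modulo $2$.
Since $\ell_0$ is primitive, Lemma~\ref{tunnel} gives the tunnel number.
\end{proof}

\begin{lem}\label{bridge}
Every $K(p,q)$ is a $(1,2)$-knot. For $p\ne0$, it is a $(1,1)$-knot if and
only if $q\in\{1,2\}$, or $p=1$, or $(p,q)=(-1,0)$.
\end{lem}

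\begin{proof}
Place the closed braid in $S^1\times\mC\subset S^3$, with thin ribbons
centered at $-1,1,3\in\mC$, and let $f$ be the modulus of the second
coordinate. Realize $\Delta^{-2p}$ by rotating $\mC$, and the crossing of
ribbons by rotating the disk of radius $2$ through the angle $\pi$. The
cores of $B_b$ and $B_a$ then lie on the Heegaard tori $f=1$ and $f=3$, and
$R$ runs monotonically between them. The half rotation itself adds a half
twist to each of ribbons $1$ and $2$. So, relative to the radial direction,
$B_b$ has $2q-3$ half twists and $B_a$ has $-1$.

On the boundary of a thin band with level core and $\pm1$ half twist, spread
evenly, $f$ has one maximum and one minimum. For $q=1,2$ this applies to
both bands, and $R$ joins the maximum of $\partial B_b$ to the minimum of
$\partial B_a$. Hence $f|K$ has just two critical points and $K$ is a
$(1,1)$-knot. For arbitrary $q$, lower the core of $B_b$ so that it has one
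maximum, at $R$, and one minimum, and move its twists to a monotone stretch.
Then $f|K$ has two minima lying below two maxima, so $K$ is a $(1,2)$-knot.

If $p=1$, then $\ell_0$ is primitive and $c_{-1}$ is unknotted. If
$(p,q)=(-1,0)$, then $\ell_1$ is primitive and $c_0$ is unknotted. In both
cases $K$ is a $(1,1)$-knot by Lemma~\ref{tunnel}.

Finally, let $p\ne0,1$, $q\ne1,2$ and $(p,q)\ne(-1,0)$, and suppose that $K$
is a $(1,1)$-knot. By Lemma~\ref{knotted}, alternative (ii) of
Lemma~\ref{level} holds for some pair $\{c_n,c_{n-1}\}$, and every center
other than $c_0$ is knotted. Corollary~\ref{obstruction} makes one of
$a_n^\pm$ a power if $n\ne0$, and one of $b^\pm$ a power if $n=0$. This
contradicts Lemma~\ref{powers}(c).
\end{proof}

\end{document}
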